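\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\bG{\mathbf G}
\def\g{\mathfrak g}
\def\Mod{\textnormal{Mod}}
\def\Sp{\textnormal{Sp}}
\def\GL{\textnormal{GL}}
\def\Aut{\textnormal{Aut}}
\def\Out{\textnormal{Out}}
\def\Hom{\textnormal{Hom}}
\def\diam{\textnormal{diam}}
\def\rad{\textnormal{rad}}

\begin{document}

\title{How small can an incompressible finite quotient of a surface group be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston \cite{Livingston} asked for the least order of a finite group to
which the genus $g$ surface group maps with no essential simple loop in the
kernel, and gave examples of order $g^{2g+1}$. We prove a matching lower
bound: the least order is $g^{2g}e^{o(g)}$.
\end{abstract}

\maketitle

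Call a homomorphism from the fundamental group of the closed oriented surface
$S_g$ {\em incompressible} if it kills no essential simple loop. Our aim is to
determine how small the image of such a homomorphism can be when $g$ is large.

\begin{theorem}
There are absolute constants $C,\epsilon>0$ such that, for $g\ge2$, the least
order $N(g)$ of a finite group admitting an incompressible homomorphism from
$\pi_1(S_g)$ satisfies
$$g^{\,2g-Cg^{1-\epsilon}}\le N(g)\le g^{\,2g+1}.$$
In particular $N(g)^{1/2g}/g\to1$.
\end{theorem}

The first incompressible finite quotients were found by Casson, Gabai and
Skora; see \cite{Livingston}. Livingston posed the problem of finding $N(g)$,
showed that $N(2)=32$, proved the upper bound above, and conjectured that it is
the true value. Pikaart \cite{Pikaart} solved the problem for quotients by
characteristic subgroups. For arbitrary quotients, the only general lower bound
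we know in the literature is $N(g)\ge g$, which follows from a pigeonhole
argument of Dunfield--Thurston \cite{Dunfield_Thurston}. The Theorem shows that
Livingston's value is correct up to a factor $e^{o(g)}$. It does not address
the exact value.

Livingston's group is the Heisenberg group mod $g$. In it
$[x,y]=z^{x\cdot y}$, where $x\cdot y$ is intersection number and $z$ is
central of order $g$. This identity certifies incompressibility, because the
boundary of a subsurface of genus $h$ maps to $z^h$. We show that a small
incompressible quotient {\em must} carry a certificate of this kind on almost
all of the surface. The main step holds for every homomorphism
$\pi_1(S_g)\to G$ to a finite group: some subsurface of genus
$g-O((\log|G|)^{1-\epsilon})$ has nilpotent image. It is essential that the loss
is sublinear in $\log|G|$, since for us $\log|G|$ is of order $g\log g$.

Logarithms are to base $2$ and implied constants are absolute. Throughout,
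$\ell$ is a sufficiently large number, and $G$ is a finite group with
$\log|G|\le\ell$. We use the classification of finite simple groups, and these
standard consequences of it: for $T$ simple, $\Out(T)$ is solvable of order
$O(\log|T|)$, and a $6$-transitive group contains the alternating group. We also
use the Feit--Thompson theorem, and the fact that $G$ has derived length
$O(\log\ell)$ if it is solvable \cite{Glasby}.

\medskip

Let $F_r$ be free on $a_1,b_1,\dots,a_r,b_r$, and put
$\partial_r=[a_1,b_1]\cdots[a_r,b_r]$, where $[a,b]=aba^{-1}b^{-1}$. The group
$\Mod_r$ of automorphisms fixing $\partial_r$ is the mapping class group of the
genus $r$ surface with one boundary component. It maps onto $\Sp(2r,\Z)$, and
onto every $\Sp(2r,\F_p)$.

A {\em block} of genus $r$ is a homomorphism $\sigma$ from $F_r$ to a finite
group, by default $G$. We think of it as a list of $r$ pairs of elements, called
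{\em handles}. Its image is $\langle\sigma\rangle$ and its {\em boundary} is
$\sigma(\partial_r)$. Blocks in the same $\Mod_r$ orbit are {\em equivalent}.
The following moves are equivalences.
\begin{enumerate}
\item Replace a handle $(a,b)$ by $(b^{-1},ba)$.
\item Exchange two adjacent handles, keeping whichever one we please unchanged
and suitably conjugating the other.
\item Replace adjacent handles $(a,b),(a',b')$ by $*,(aa',b')$ or by
$(a,b'b),*$ for a suitable handle $*$.
\end{enumerate}
In the first form of (3), $*$ is the pair $(a^{-1},b^{-1}a'b'a'^{-1})$
conjugated by $x\mapsto(ab)x(ab)^{-1}$. The second form follows by reversing the
list and exchanging the $a$'s with the $b$'s, which inverts the boundary.

A {\em run} is a list of consecutive handles, possibly empty. A {\em sub-block}
of $\sigma$ is a run in an equivalent block, and its {\em loss} is the difference
of the genera. By (2) a sub-block can be moved to the front, so it is the
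restriction of $\sigma$ to a subsurface with one boundary component.

Let $X(\sigma)$ be the set of values of $a_1$ in the blocks equivalent to
$\sigma$. By (2) and (3), every {\em increasing product}
$a_{i_1}\cdots a_{i_n}$, with $n\ge1$ and $i_1<\dots<i_n$, is in the $\Mod_r$
orbit of $a_1$. By (1), so is every $b_i^{-1}$. In particular, for a
concatenation $\sigma\tau$,
\begin{equation}\label{product}
X(\sigma)\cup X(\tau)\cup X(\sigma)X(\tau)\subset X(\sigma\tau).
\end{equation}

To {\em randomize} $\sigma$ is to replace it by a uniformly chosen equivalent
block. Then all increasing products have the same law, and so do all runs of a
given genus. Given the equivalence class of a run and the handles outside it,
the run is uniform in its class.

Our first Proposition uses the random subproducts of Babai--Luks--Seress
\cite{BLS}.

\begin{proposition}[Escape]
Randomize a block of genus $r$ with image $\Gamma$, and let $H_n$ be the image
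of the first $n$ handles.
\begin{enumerate}
\item[(a)] Condition on the first $n<r$ handles, and let $B$ be a proper
subgroup of $\Gamma$ containing $H_n$. Then $H_{n+1}\not\le B$ with probability
at least $1/4$.
\item[(b)] If $\Gamma$ acts on a finite set $\Lambda$, then $H_n$ has the same
orbits as $\Gamma$, except with probability at most $|\Lambda|(7/8)^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
The last $r-n$ handles do not all lie in $B$. Applying (1) to all of them
preserves their law, so with probability at least $1/2$ some $a_t$ with $t>n$ is
outside $B$. Take the last such $t$. Two subproducts of $a_{n+1}\cdots a_r$ which
differ only in the factor $a_t$ cannot both lie in $B$. So at least half of the
nonempty subproducts lie outside $B$. Each has the law of $a_{n+1}$, and (a)
follows.

For (b), count the orbits of $H_n$ which are not $\Gamma$-invariant. By (a), each
one merges with another at the next step with probability at least $1/4$. So each
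step multiplies the expected count by at most $7/8$.
\end{proof}

We will combine (a) with the following elementary bound. Suppose that each of $n$
steps succeeds with conditional probability at least $1/4$, as long as some goal
has not been reached. Then the probability of missing the goal with at most $u$
successes is at most $2^u(7/8)^n$.

Next we produce vectors which are almost invariant under a sub-block, with an
error exponentially small in the loss.

\begin{proposition}[Averaging]
Let $G$ act orthogonally on a Euclidean space containing a unit vector $w$.
Randomize a block of genus greater than $16j$. There is a fixed list of
increasing products $\gamma$ from the last $8j$ handles such that the average
$w_j$ of the vectors $\gamma w$ satisfies
$$\E\|xw_j-w_j\|^2\le4\cdot2^{-j}$$
for each entry $x$ of each handle other than the first $8j$ and the last $8j$.
\end{proposition}
\begin{proof}
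Let $w$ be any vector. Put $t=\E\langle a_1w,w\rangle$ and $d=\|w\|^2-t$, so
that $\E\|a_1w-w\|^2=2d$. If the genus is $r$, define
$$\alpha_i=a_i\cdots a_8,\quad \beta_i=a_{r-7}\cdots a_{r-8+i},\quad
v=\frac18\sum_{i=1}^8\alpha_i^{-1}w,\quad w_1=\frac18\sum_{i=1}^8\beta_iw.$$
The elements $\alpha_i\alpha_{i'}^{-1}$ and $\beta_i^{-1}\beta_{i'}$ for $i<i'$
are increasing products. So are $\alpha_i\beta_{i'}$ and
$\alpha_ia_9\beta_{i'}$ for all $i,i'$. Hence
$$\E\|v\|^2=\E\|w_1\|^2=t+d/8,\qquad
\E\langle w_1,v\rangle=\E\langle a_9w_1,v\rangle=t.$$
Thus $\E\|w_1-v\|^2=\E\|a_9w_1-v\|^2=d/4$, and
$\E\|a_9w_1-w_1\|^2\le d$. The mean square displacement has been halved.

Now condition on the $16$ outer handles and on the class of the middle run, and
repeat with that run and the vector $w_1$. After $j$ steps we have the assertion.
\end{proof}

This lets us move almost all the handles of a block into a prescribed subgroup.
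For a real function $w$ on a finite set $\Delta$, let $\|w\|$ be its Euclidean
norm and $\bar w$ the constant function with the same mean.

\begin{proposition}[Extraction]
Let $s\ge k\ge20$ be integers, and let $G$ act on a set $\Delta$ with
$\log|\Delta|\le sk$. Suppose certain subgroups of $G$ are called {\em good},
that overgroups of good subgroups are good, and call a block good if its image
is. Assume:
\begin{enumerate}
\item[(i)] every good block of genus $s$ satisfies
$\|w-\bar w\|\le2^s\max_x\|xw-w\|$ for all functions $w$ on $\Delta$, where $x$
runs over its $2s$ entries;
\item[(ii)] when a good block of genus at least $s$ is randomized, its first $s$
handles form a good block with probability at least $1-2^{-k}$.
\end{enumerate}
Then for any $\delta_0\in\Delta$, every good block has a sub-block of loss at
most $842s$ whose image fixes $\delta_0$.
\end{proposition}
\begin{proof}
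Let $\theta(\sigma)$ be the probability that a run of genus $s$ in the
randomization of $\sigma$ is not good. Suppose $\sigma$ has genus at least
$129s$, and apply Averaging with $j=8s$ to a unit vector $w$. We have
$\E w_j=\E a_1w$ and $\bar w_j=\bar w$. If the first $s$ middle handles are good,
bound $\|w_j-\bar w\|$ by (i), and otherwise bound it by $1$. This gives
\begin{equation}\label{mixing}
\|\E a_1w-\bar w\|\le\theta(\sigma)+2^s(8s\cdot2^{-8s})^{1/2}
\le\theta(\sigma)+2^{-s}.
\end{equation}

Call $\sigma$ a {\em reservoir} if it has genus $140s$ and
$\theta(\sigma)\le8\cdot2^{-k}$. We claim that then
$|X(\sigma)\delta|\ge2^{-k/5}|\Delta|$ for each $\delta\in\Delta$. Randomize
$\sigma$, let $\sigma_n$ consist of the last $n$ handles, and put
$A_n=X(\sigma_n)\delta$. These sets increase, so for some $n$ with
$130s<n\le140s$ we have $\E\log(|A_n|/|A_{n-1}|)\le k/10$. Let $x$ be the first
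entry of $\sigma_n$, and let $w$ be the indicator of $A_n$, scaled to be a unit
vector. By \eqref{product}, $A_n$ contains both $A_{n-1}$ and $xA_{n-1}$. So by
convexity
$$\E\langle xw,w\rangle\ge\E\big(|A_{n-1}|/|A_n|\big)\ge2^{-k/10}.$$
On the other hand, $w$ depends only on the class of $\sigma_n$, and
$\E\theta(\sigma_n)=\theta(\sigma)$. So \eqref{mixing} gives
$\E\langle xw,w\rangle\le\E|A_n|/|\Delta|+9\cdot2^{-k}$, and the claim follows.
Using initial runs instead, we get $|X(\sigma)^{-1}\delta|\ge2^{-k/5}|\Delta|$ in
the same way.

Let $\sigma,\sigma',\sigma''$ be reservoirs and $\delta,\delta'\in\Delta$. Put
$A=X(\sigma'')\delta$ and $A'=X(\sigma)^{-1}\delta'$. By \eqref{mixing} for
$\sigma'$,
$$\E|a_1A\cap A'|\ge|A||A'|/|\Delta|-9\cdot2^{-k}\sqrt{|A||A'|}>0.$$
So by \eqref{product}, some element of $X(\sigma\sigma'\sigma'')$ takes $\delta$
to $\delta'$.

Now take a good block of genus at least $842s$. By (ii) and Markov's inequality,
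some equivalent block begins with three reservoirs, then a handle $(a,b)$, then
three more reservoirs, then a good run. Using (1)--(3) we can replace $(a,b)$ by
$(xa,y^{-1}b)$, where $x$ and $y$ are any elements of the sets $X$ of the first
and second triples of reservoirs. Choose them so that $xa\delta_0=\delta_0$ and
$y\delta_0=b\delta_0$. The new handle fixes $\delta_0$; move it to the front and
set it aside. The remaining block still contains the good run, so we may repeat.
\end{proof}

Condition (i) holds if $\Delta$ has a transitive group of permutations, all of
which are induced by words of length at most $2^s$ in the entries. It also holds
if the entries generate a transitive group and $2^s\ge|\Delta|^{3/2}$. So we may
take ``good'' to mean ``transitive'', with $k=20$ and $s=O(\log2|\Delta|)$, since
(ii) then follows from Escape~(b). Furthermore, a homomorphism from $F_r$ to a
cyclic group can be moved by $\Sp(2r,\Z)$ so that it vanishes on all handles but
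one. Together these remarks give:
\begin{itemize}
\item[$(*)$] If $E\le\langle\sigma\rangle$ has index $n$, and $E_0$ is normal in
$E$ with cyclic quotient, then some sub-block of loss $O(\log2n)$ has image in
$E_0$.
\end{itemize}

To make the loss sublogarithmic we need a weak form of Babai's conjecture. Write
$\diam(T)$ for the largest diameter of a connected Cayley graph of $T$.
Bajpai--Dona--Helfgott \cite{BDH} prove a bound which is strong enough for the
untwisted classical groups in large characteristic. We need all classical groups,
so we give an argument. Like theirs, it follows the scheme of
\cite{Helfgott,BGT,Pyber_Szabo}: escape from subvarieties \cite{EMO}, an
estimate of Larsen--Pink type \cite{Larsen_Pink}, and pivoting. We allow a small
error in the exponent of the estimate, and this avoids any induction on
dimension.

\begin{proposition}[Diameter]
There is $\eta>0$ such that $\log\diam(T)=O((\log|T|)^{1-\eta})$ for all
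nonabelian finite simple groups $T$.
\end{proposition}
\begin{proof}
It is known that $\log\diam(T)$ is $O(\sqrt{\log|T|})$ for alternating groups
\cite{BS88}, is $O(\log\log|T|)$ in bounded Lie rank \cite{BGT,Pyber_Szabo}, and
is $O(n\log^2n\log q)$ for classical groups of dimension $n$ over $\F_q$
\cite{HMPQ}. The last bound suffices when $n$ exceeds a fixed small power of
$\log|T|$. So it is enough to prove
\begin{equation}\label{classical}
\log\diam(\Gamma)\le n^{O(1)}\log\log|\Gamma|
\end{equation}
where $n$ is large and $\Gamma$ is $\textnormal{SL}_n(q)$,
$\textnormal{SU}_n(q)$, $\Sp_n(q)$ or $\Omega_n^\varepsilon(q)$. In the last case
$q$ is odd if $n$ is.

Let $\bG\subset\GL_n(\bar\F_q)$ be the corresponding connected algebraic group,
of dimension $N$ and rank $r$. In this proof, {\em bounded} means at most
$\exp(n^{O(1)})$, and the degree of a variety is the sum of the degrees of its
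components. We may assume that $\log q$ exceeds any fixed power of $n$, since
otherwise $\diam(\Gamma)\le|\Gamma|$ gives \eqref{classical}. Let $S$ be a
symmetric generating set containing $1$, and put $\delta=N^{-3}$.

{\em Escape from subvarieties.} The points of $\Gamma$ are fixed by a Steinberg
map whose entries have degree at most $nq$. By B\'ezout's theorem, a proper
subvariety $Y\subset\bG$ contains at most $\deg(Y)(nq)^{N-1}$ of them. So if $D$
is bounded, no nonzero polynomial function of degree at most $D$ on $\bG$
vanishes on $\Gamma$. The space of such functions vanishing on $S^i$ has bounded
dimension and decreases with $i$. If it is the same for $i$ and $i+1$, it is
invariant under translation by $\Gamma$, hence zero. So there is a set $B$ of
bounded size, in a bounded power of $S$, on which no such function vanishes. It
follows that no Cartesian power $B\times\dots\times B$ lies in a proper
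subvariety of $\bG\times\dots\times\bG$ of degree at most $D$.

{\em The estimate.} Let $Y\subset\bG$ have dimension $d$ and bounded degree, and
let $S\subset A\subset\Gamma$. We claim that for some bounded $b$,
\begin{equation}\label{LP}
|A\cap Y|\le b\,|A^b|^{d/N+\delta}.
\end{equation}
Put $u=2N+1$, $M=u+(u+1)/\delta$ and $M'=\lfloor Md/N\rfloor+1$. For
$c=(c_{ij})\in\bG^{MM'}$, define $\Phi_c:\bG^M\to\bG^{M'}$ to have coordinates
$c_{1j}x_1c_{2j}x_2\cdots c_{Mj}x_M$. Call $x,x'\in\bG^M$ {\em far} if at least
$u$ of the elements $z_i=x_i'x_i^{-1}$ are noncentral.

Fix a far pair and an index $j$, and change variables to
$h_i=c_{1j}x_1\cdots x_{i-1}c_{ij}$. The $j$th coordinates of $\Phi_c(x)$ and
$\Phi_c(x')$ agree exactly when $\prod_ih_iz_ih_i^{-1}=1$. Gluck \cite{Gluck}
showed that $|\chi(z)|/\chi(1)=O(Q^{-1/2})$ for noncentral elements $z$ and
nontrivial irreducible characters $\chi$ of a quasisimple group of Lie type over
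$\F_Q$. Take $Q$ large, with all $z_i$ in the derived subgroup of $\bG(\F_Q)$. By
Frobenius' formula, the proportion of $(h_i)\in\bG(\F_Q)^M$ solving the equation
is at most a constant, independent of $Q$, times $Q^{-N}+Q^{-u/2}$. By
Lang--Weil, the solutions have codimension at least $N$.

Consequently, for fixed $x$, the pairs $(x',c)$ with $x'\in Y^M$ far from $x$ and
$\Phi_c(x)=\Phi_c(x')$ form a set of dimension at most $Md+NMM'-NM'<NMM'$. This
set is open in a variety of bounded degree. So its projection to $\bG^{MM'}$ lies
in a proper subvariety of bounded degree, and misses some $c$ with entries in
$B$.

There are boundedly many such $c$, so a single one serves for a proportion at
least $1/b$ of the tuples $x\in(A\cap Y)^M$, with $b$ bounded. Among these tuples,
a fiber of $\Phi_c$ contains no far pair. The center has order at most $n$, so
such a fiber has size at most $(2n)^M|A\cap Y|^u$. After enlarging $b$ we get
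$|A\cap Y|^{M-u}\le b|A^b|^{M'}$, which implies \eqref{LP}.

{\em Pivoting.} Call an element of $\bG$ {\em regular} if its $n$ eigenvalues are
distinct. Its centralizer is then a maximal torus, and its conjugates lie in a
variety of dimension $N-r$ and bounded degree. The nonregular elements of a
maximal torus form a variety of dimension $r-1$ and bounded degree.

Let $A\ne\Gamma$ be a power of $S$ whose exponent exceeds a suitable bounded
number. Then $A$ contains a regular element $a$, and $|A|^\delta$ exceeds the
bounded constants below. Suppose that $|A^b|\le|A|^{1+\delta}$ for a suitably
large bounded $b$. Then \eqref{LP} gives $|A^4\cap Y|\le|A|^{d/N+4\delta}$ for
the varieties just described.

Let $\mathbf T$ be the centralizer of any regular element of $A^2$. Conjugating
that element by $A$ and counting fibers gives
$|A^2\cap\mathbf T|\ge|A|^{r/N-4\delta}$. Let $\mathbf T'$ be a conjugate of
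$\mathbf T$ by an element of $S$, so that $A^4\cap\mathbf T'$ is at least as
large. Since $A$ meets at least $|A|/|A^2\cap\mathbf T'|$ cosets of $\mathbf T'$,
$$|A^2\cap\mathbf T'|\ge|A^4\cap\mathbf T'|\,|A|/|A^5|\ge|A|^{r/N-5\delta}.$$
At most $|A|^{(r-1)/N+4\delta}$ of these elements are nonregular. By induction,
every $\Gamma$-conjugate of the centralizer of $a$ contains at least
$|A|^{r/N-6\delta}$ regular elements of $A^2$. Up to a bounded factor there are
$q^{N-r}$ such conjugates, and no two share a regular element. Thus
$|A|^{1+\delta}\ge q^{N-r}|A|^{r/N-7\delta}$, and so $|A|\ge q^{N-1/10}$.

Nontrivial representations of $\Gamma$ have dimension at least $m=(q-1)/2$
\cite{Landazuri_Seitz}, and $|A|>|\Gamma|/m^{1/3}$ implies $A^3=\Gamma$
\cite{Nikolov_Pyber}. Hence either $A^3=\Gamma$ or $|A^b|>|A|^{1+\delta}$.
Iterating this $O(\delta^{-1}\log\log|\Gamma|)$ times proves \eqref{classical}.
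\end{proof}

We may suppose $\eta\le2/5$. In the next two Propositions we use Extraction with
$$s=\lceil\ell^{1-\eta/2}\rceil\ge\ell^{4/5},\qquad k=\lceil\ell^{1/2}\rceil.$$
Both use a bound of Eberhard--Maini--Sabatini--Tracey \cite{EMST}, Thm.~1.2: a
solvable group $P\ne1$ whose elements have order at most $e$ satisfies
\begin{equation}\label{solvable_diameter}
\diam(P)\le e\,(4\log|P|)^8.
\end{equation}

\begin{proposition}[Solvable image]
Every block has a sub-block of loss $O(s\log\ell)$ with solvable image.
\end{proposition}
\begin{proof}
Replace $G$ by the image of the block. Let $K\ne1$ be the last term of its
derived series, and let $\rad(K)$ be the intersection of the maximal normal
subgroups of $K$. We first find a sub-block of loss at most $842s$ whose image is
solvable modulo $\rad(K)$. For this we may divide by $\rad(K)$, so that
$K=T_1\times\dots\times T_t$ with the $T_i$ nonabelian simple.

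Let $\Delta$ be the set of Sylow $2$-subgroups of $K$. Point stabilizers in $G$
are solvable, by Feit--Thompson. Call $\Gamma\le G$ good if it contains $K$. We
check the two conditions of Extraction.

{\em Condition (i).} The image of $\Gamma$ in $\Out(K)$ is solvable, and acts
faithfully on $\sum|\Out(T_i)|=O(\ell)$ points. By Landau's bound, its elements
have order $2^{O(\sqrt{\ell\log\ell})}$. By \eqref{solvable_diameter} and
Schreier's lemma, the subgroup $K$ of $\Aut(K)$ is generated by words of length
$2^{O(\sqrt{\ell\log\ell})}$ in any generators of $\Gamma$. Also
$\diam(K)\le20t^3\max\diam(T_i)^2$ by \cite{BS92}. So by the Diameter
Proposition, every inner automorphism of $K$ has length at most $2^s$. Since $K$
is transitive on $\Delta$, (i) holds.

{\em Condition (ii).} Randomize a block with good image $\Gamma$, and define
$H_n$ as in Escape. Fix two factors $T,T'$ of $K$; if $t=1$, ignore $T'$. Let
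$E\le\Gamma$ consist of the elements which normalize both and induce inner
automorphisms on them. Then $|\Gamma:E|=O(\ell^4)$, and there is a natural
surjection $E\to T\times T'$. We show that $H_s\cap E$ maps onto $T\times T'$,
except with probability $2^{O(\ell^{3/4})}(7/8)^{s/4}$.

This will suffice. For $G/K$ is solvable, so $H_s\cap K$ then maps onto
$T\times T'$ as well, and a subgroup of $K$ mapping onto every pair of factors is
$K$. Divide the $s$ handles into four nearly equal stages. All assertions below
hold outside events of the stated probability.

After the first stage, by Escape~(b), $H_n$ is transitive on $\Gamma/E$. It is
also transitive on any prescribed coset spaces $\Gamma/B$ with $B\le E$, of total
size $2^{O(\ell^{2/3})}$; this makes $H_n\cap E$ transitive on each $E/B$. From
now on Escape~(a) holds for the groups $H_n\cap E$ in $E$. Indeed, if
$H_n\cap E\le B<E$, the $H_n$-orbit of the base point of $\Gamma/B$ has size
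$|\Gamma:E|$ and is a proper subset. With probability at least $1/4$ it grows,
and then $H_{n+1}\cap E\not\le B$.

Let $U_n$ be the image of $H_n\cap E$ in $T$. We claim that after the second
stage, every subgroup between $U_n$ and $T$ has $O(\sqrt\ell)$ generators. This
is clear for any finite list of groups $T$. If $T$ is a large alternating group,
the first stage makes $U_n$ $6$-transitive, so $U_n=T$. Otherwise $T$ is the
projective image of an absolutely irreducible subgroup of some $\GL_d(q)$ with
$d^2\log q=O(\ell)$. If $d\ge\ell^{1/3}$ then $q^d=2^{O(\ell^{2/3})}$. So after
the first stage $U_n$ has the same orbits as $T$ on projective space, and is
irreducible. If $d<\ell^{1/3}$, consider the linear span of the preimage of
$U_n$. Until it is the full matrix algebra, it grows with probability at least
$1/4$ at each step, and it can grow at most $d^2$ times. So again $U_n$ becomes
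irreducible. A finite irreducible linear group of degree $d$ is generated by
$3d/2$ elements \cite{Kovacs_Robinson}, and the claim follows.

By \cite{Lubotzky}, a finite group $U$ with $d$ generators has at most
$(\log|U|)^2m^{d+O(1)}$ maximal subgroups of index $m$. Let $n$ be in the third
stage, and condition on the class of the first $n+1$ handles. This determines
$H_{n+1}$ and $U_{n+1}$. If $U_{n+1}$ has $O(\sqrt\ell)$ generators, it has
$2^{O(\ell^{3/4})}$ maximal subgroups of index at most $2^{\ell^{1/4}}$. Apply
Escape~(b) to these $n+1$ handles, and to the coset spaces in $H_{n+1}$ of the
preimages of those subgroups. We find that $U_n$ lies in none of them. So every
strict increase of $U_n$ in this stage has index greater than $2^{\ell^{1/4}}$,
and there are at most $\ell^{3/4}$ increases. But while $U_n\ne T$, it increases
with probability at least $1/4$. Hence $U_n=T$ after the third stage.

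The same holds for $T'$. The image of $H_n\cap E$ is now either $T\times T'$ or a
diagonal subgroup. A diagonal subgroup is maximal, and we escape from it in the
fourth stage. This proves (ii).

{\em The number of rounds.} Repeating the construction gives perfect groups
$K_0,K_1,\dots$ with $K_{i+1}\le\rad(K_i)$. We claim that such a chain, with
$K_0\ne1$, has at most $\log_5m$ nontrivial terms if $K_0$ is a permutation group
of degree $m$, and at most $\log_5\log|K_0|$ in general. This will finish the
proof.

We prove the two bounds in turn, by induction, noting that a homomorphic image of
such a chain is another. Let $T^t$ be a nonabelian chief factor of $K_0$. If
$t=1$, the image of $K_0$ in $\Aut(T)$ is $T$, so $K_1$ centralizes the factor.
If $t>1$, then after at most $\log_5t$ terms the chain normalizes each copy of
$T$, and acts on it by inner automorphisms. Now $\log|T|\le(\log|K_0|)/t$. In the
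permutation case, moreover, $T$ acts faithfully on at most $m/t$ points. This is
because minimal faithful degree does not increase on passing to a quotient with
no abelian normal subgroup \cite{Kovacs_Praeger}, and is additive on products of
simple groups \cite{Easdown_Praeger}. So by induction, after the asserted number
of terms the chain centralizes every nonabelian chief factor of $K_0$. It is then
solvable and perfect, hence trivial.
\end{proof}

\begin{proposition}[Nilpotent image]
Every block has a sub-block of loss $O(s\log\ell)$ with nilpotent image.
\end{proposition}
\begin{proof}
We may assume the image is solvable. For a finite group $P$, let $\nu(P)$ be the
sum of the logarithms of the orders of the noncentral factors in a chief series.
Intersecting the series with a subgroup shows that $\nu$ is monotone. Put
$\Psi(P)=\log|P|+\nu(P)\le2\ell$.

Pass to a sub-block $\tau$ minimizing
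$\Psi(\langle\tau\rangle)+\ell^{1/4}\,\textnormal{loss}(\tau)$. Its loss is at
most $2\ell^{3/4}$. Replace $G$ by its image. By minimality and $(*)$, there is
$\kappa=O(\ell^{1/4}\log\ell)$, with $\kappa\ge\log\ell$, such that
\begin{equation}\label{minimal}
\Psi(G)-\Psi(E_0)\le\kappa\quad\text{whenever $|G:E|\le\ell$ and $E/E_0$ is cyclic.}
\end{equation}

Let $K\ne1$ be the last term of the lower central series of $G$. We find a
further sub-block, of loss at most $842s$, whose image is nilpotent modulo $K'$.
Each such round lowers the derived length of $K$, so $O(\log\ell)$ rounds
suffice.

Put $M=K/K'$. Then $G/K'=M\rtimes N$ with $N$ nilpotent, and $M$ has no trivial
composition factor (see \cite{Robinson}, \S9.2). Let $\Delta$ be the affine space
$M$, so that the origin has stabilizer $N$.

For each prime $p$, extend scalars to $\bar\F_p$ in the composition factors of
the $p$-part $M_p$. Let $V$ run over the simple modules that result; there are at
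most $\ell$ in all. Let $t_V$ be the multiplicity of $V$. Since $G$ acts on $V$
through a nilpotent group of order prime to $p$, $V$ is induced from a
one-dimensional module of a subgroup of index at most $\ell$. Let $E_V\ge K$ be
the kernel of that one-dimensional module. Then $E_V$ fixes a nonzero vector of
$V$, and $V$ is a direct summand of $\bar\F_p[G/E_V]$.

By \eqref{minimal}, $|G:E_V|\le2^\kappa$, and the trivial $E_V$-composition
factors of $M$ have total order at most $2^\kappa$. In particular
$p^{t_V}\le2^\kappa$. Since $p^iM_p/p^{i+1}M_p$ maps onto
$p^{i+1}M_p/p^{i+2}M_p$, the exponent of $M_p$ is at most $2^\kappa$. Taking
$E=G$ in \eqref{minimal} shows that at most $\kappa$ primes divide $|N|$.

Consider an element of $N$ whose order is a power of $p$. It acts on each $G/E_V$
with order at most $2^\kappa$, and hence likewise on the part of $M$ prime to
$p$. It acts on $M_p/pM_p$ with order at most $p\ell$, and hence on $M_p$ with
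order at most $2^{3\kappa}$. So the image of $G$ in $\Aut(M)$ has exponent at
most $2^{3\kappa^2}$.

From here on we work modulo $K'$. Let $\Lambda$ be the disjoint union of a point
and the sets $G/E_V$. If $H\le G$ has the same orbits as $G$ on
$\Lambda\times\Lambda$, then every $H$-endomorphism of $\bar\F_p[\Lambda]$ is a
$G$-endomorphism, for every $p$. Passing to direct summands gives
\begin{equation}\label{same}
V^H=0,\qquad \Hom_H(V',V)=\Hom_G(V',V),\qquad (V')^{H\cap E_V}=(V')^{E_V}.
\end{equation}
In the middle equation, $V$ and $V'$ belong to the same prime. In particular each
$V$ remains simple under $H$. Call $\Gamma\le G$ good if it contains $M$ and has
the same orbits as $G$ on $\Lambda\times\Lambda$.

{\em Condition (i).} Fix generators of a good group $\Gamma$. Call an affine map
of $\Delta$ {\em short} if it is induced by a word of length
$2^{O(\kappa^2\log^2\ell)}$; this is less than $2^s$. By
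\eqref{solvable_diameter}, every element of $\Gamma$ has the same linear part as
a short map. By Schreier's lemma, $M$ is generated by short translations. Write
$M=M'\oplus M''$, where $M''$ is the part of order prime to $|N|$. The exponent
of $M'$ is at most $2^{\kappa^2}$, so $M''$ is generated by short translations
too.

Fix $V$ and put $P=\Gamma\cap E_V$. We claim that $(M'')^P$ is generated by short
translations. Climb the derived series of $P$, which has length $O(\log\ell)$.
Suppose that $A$ is a term and that $W=(M'')^{A'}$ has short generators. For
$x\in A$, the sum of the distinct powers of $x$ in $\Aut(M)$ maps $W$ onto the
$A$-module $W^x$, by coprimality. It multiplies lengths by $2^{O(\kappa^2)}$. Now
$A$ acts on $W$ through an abelian group, so some $x$ has no fixed vector in at
least half of the nontrivial composition factors. Thus $O(\log\ell)$ such
operations take us from $W$ to $W^A$, and the claim follows.

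By \eqref{same}, $(M'')^P$ has order at most $2^\kappa$. As $V$ varies, these
subgroups generate $M''$ as a $\Gamma$-module. For any simple quotient has a
nonzero vector fixed by one of the groups $P$, and fixed vectors lift by
coprimality. So $M''$ is generated by at most $\ell$ short translations of order
at most $2^\kappa$. Hence all its elements are short. Since $M/M''$ has exponent
at most $2^{\kappa^2}$, all elements of $M$ are short. This proves (i).

{\em Condition (ii).} Randomize a block with good image $\Gamma$. By Escape~(b),
we may assume that $H_n$ has the same orbits as $G$ on $\Lambda\times\Lambda$ for
$n\ge s/2$. Consider the $\bar\F_p$-space of $H_n$-equivariant affine maps
$\Delta\to V$. By \eqref{same}, it embeds in $\Hom_{H_n}(M,V)$, and has dimension
at most $t_V\le\kappa$. No nonzero affine map is $\Gamma$-equivariant, since
$M\le\Gamma$ and $V^\Gamma=0$. So by Escape~(a), the dimension drops with
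probability at least $1/4$ at each step until it is zero. Altogether, except with
probability $2^{O(\kappa)}(7/8)^{s/2}\le2^{-k}$, these spaces vanish for $H=H_s$
and all $V$.

We claim that then $M\le H$. Otherwise, choose a maximal $H$-submodule $M_0$ of
$M$ containing $H\cap M$. The simple module $M/M_0$ embeds $H$-equivariantly in
some $V$, of characteristic $p$ say, so it is nontrivial. The group $H$ acts on
the affine space $\Delta/M_0$ through a nilpotent group. The part of that group
of order prime to $p$ has a unique fixed point, which is therefore fixed by $H$.
This gives a nonzero $H$-equivariant affine map $\Delta\to V$, a contradiction.

So (ii) holds, and Extraction gives a sub-block with image in $N$ modulo $K'$.
\end{proof}

It remains to study nilpotent images. Put $s_0=2\lceil\ell^{9/10}\rceil$. In a
block with image $\Gamma$, call a run {\em full} if the commutators of its entries
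generate $\Gamma'/[\Gamma,\Gamma']$. The next proof borrows the use of spread
families from work on sunflowers \cite{ALWZ}.

\begin{proposition}[Commutators]
Let $\sigma$ be a block in any finite group, with
$\log|\langle\sigma\rangle'|\le2\ell$. There is a sub-block of loss at most
$2\ell^{9/10}$ in which every run of genus $s_0$ among the first $\ell$ handles
is full.
\end{proposition}
\begin{proof}
Put $L=\ell^{1/10}$, and choose a sub-block $\tau$ minimizing
$\log|\langle\tau\rangle'|+L\,\textnormal{loss}(\tau)$. Let it have genus
$r\ge s_0$ and image $\Gamma$. We show that after randomizing $\tau$, a given run
of genus $s_0$ fails to be full with probability less than $1/\ell$.

Fix a prime $p$ dividing $|\Gamma'|$; there are at most $2\ell$ of these. Regard
$\mathcal W=\Hom(\Gamma'/[\Gamma,\Gamma'],\F_p)$ as a space of alternating forms
on $H=H_1(F_r;\F_p)$. The run spans a uniformly random symplectic subspace of $H$
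of dimension $2s_0$. We must bound the probability that some nonzero form in
$\mathcal W$ vanishes on it.

Any $n\le r$ vectors lie in a symplectic subspace of dimension $2n$. This has two
consequences. First, by symmetry, we may suppose that our random subspace
contains $s_0$ independent uniform vectors. Second, a subspace of codimension $n$
contains the mod $p$ homology of a sub-block of loss $n$. By minimality, at most
$2^{Ln}$ forms in $\mathcal W$ vanish on such a subspace.

Let $\beta$ have rank at least $2c$, where $1\le c\le s_0/8$. Project to a
$2c$-dimensional quotient of $H$ modulo the radical of $\beta$. The first half of
our vectors span at most $c$ dimensions there with probability at most
$p^{2c^2-cs_0/2}$. Otherwise, vanishing imposes $c$ independent conditions on
each vector of the second half. So $\beta$ vanishes on the run with probability
at most $2p^{-cs_0/4}$. Take $c=\lceil16\ell/s_0\rceil$ and $\rho=2c=O(L)$. The
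forms of rank at least $\rho$ contribute at most $2^{1-2\ell}$ in total.

It remains to count the set $\mathcal R$ of forms in $\mathcal W$ of rank less
than $\rho$. The {\em support} of a form is the annihilator of its radical. For a
subspace $A\subset H^*$, let $\mathcal R_A$ consist of the forms in $\mathcal R$
whose support contains $A$. Put $j=\lceil\sqrt\ell\rceil$ and $Q=2jp^{\rho j}$,
and choose $A$ to maximize $Q^{\dim A}|\mathcal R_A|$. Then $\dim A\le\rho$ and
$|\mathcal R|\le Q^\rho|\mathcal R_A|$. Moreover, a vector outside $A$ lies in
the support of at most a proportion $1/Q$ of $\mathcal R_A$.

It follows that for at least half of the tuples $(\beta_1,\dots,\beta_j)$ from
$\mathcal R_A$, the supports are independent modulo $A$. For such a tuple, each
$\beta_i$ vanishes on the radical of the restriction of $\sum\beta_i$ to the
annihilator of $A$. That radical has codimension at most $\rho(j+1)$ in $H$, and
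is determined by the sum. Hence
$$\tfrac12|\mathcal R_A|^j\le|\mathcal W|\cdot2^{L\rho(j+1)j},$$
and so $|\mathcal R|\le p^{O(\ell^{7/10})}$. Each nonzero form in $\mathcal R$
vanishes on the run with probability at most $2p^{-s_0/4}$. Summing over forms
and primes completes the proof.
\end{proof}

\begin{proposition}[Certificate]
Let $\sigma$ be a block of genus $g$ with nilpotent image in $G$. Suppose that no
sub-block of genus strictly between $0$ and $g$ has trivial boundary. Then there
are integers $r,m\ge g-O(\ell^{9/10}\log^2\ell)$ and a sub-block of genus $r$
whose image has a quotient in which
$$[x,y]=z^{x\cdot y}\quad\text{for all }x,y\in F_r,$$
with $z$ central of order $m$. Moreover $|G|\ge m^{2r}$.
\end{proposition}
\begin{proof}
Put $e=|G|$. Pair $\sigma$ with the standard homomorphism to the Heisenberg group
mod $e$, and apply the Commutators Proposition to the pair. Let the resulting
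sub-block have genus $r$, and replace $G$ by its image under $\sigma$.

Let $\g=\bigoplus\g_n$ be the graded Lie ring of the lower central series
$\gamma_nG$. It is generated by the image of $H=H_1(F_r;\Z)$. Let
$\omega:\Lambda^2H\to\Z$ be the intersection form, and let $Z_0\subset\g_2$ be
the image of $\ker\omega$ under the bracket. Then $\g_2/Z_0$ is cyclic, of order
$m$ say, and in it $[x,y]=(x\cdot y)z$ for a generator $z$. This gives the
required quotient. The kernel of $H\to\g_1$ pairs trivially with $H$ mod $m$, so
it lies in $mH$. Hence $|G|\ge m^{2r}$, and it remains to bound $m$ from below.

{\em Choice of basis.} For a full run with homology $H'$, the groups
$\Lambda^2H'$ and $\Lambda^2H$ have the same image in $\g_2\oplus\Z/e$. Since
$e\g_2=0$, the group $\ker\omega\cap\Lambda^2H'$ maps onto $Z_0$.

A {\em frame} in $H'$ is a pair of disjoint subsets of a basis of a Lagrangian
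summand; its {\em wedges} are the $x\wedge y$ with $x$ in the first subset and
$y$ in the second. The group $\ker\omega\cap\Lambda^2H'$ is spanned by the wedges
of $O(\log\ell)$ frames. Namely, split the indices as $I\sqcup J$ according to
each binary digit, and take $(a_I,a_J)$, $(a_I,b_J)$, $(b_I,a_J)$ and
$(b_I,b_J)$. Then add $(\{a_i+a_{i+1}\},\{b_i-b_{i+1}\})$ for $i$ odd, and the
same for $i$ even.

So given a subgroup of $Z_0$, the wedges of some frame in $H'$ reduce the
logarithm of its index by a proportion at least $1/O(\log\ell)$. Thus
$O(\log^2\ell)$ disjoint full runs supply frames whose wedges generate $Z_0$. Do
this three times with disjoint runs, and reserve two more handles. In all we use
at most $n_0=O(s_0\log^2\ell)$ handles. We may assume $r\ge3n_0$, since otherwise
there is nothing to prove.

Write $A_I$ for the span of the $a_i$ with $i\in I$. We have obtained a
symplectic basis of $H$ and six disjoint sets of indices $I_n,J_n$, for
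$n=1,2,3$, with
$$[A_{I_n},A_{J_n}]=Z_0.$$
Every change of symplectic basis is realized by an equivalence of blocks.

Suppose that $m\le r-n_0$. Choose a multiple $h$ of $m$ with
$n_0\le h\le r-n_0$. Order the basis so that $I_1,J_1,I_3$ are among the first
$h$ indices, while $I_2,J_2,J_3$ and the reserved handles come later. We will
make the boundary $y$ of the first $h$ handles trivial. This contradicts the
hypothesis, and so shows that $m>r-n_0$.

{\em Degree two.} The class of $y$ in $\g_2$ is $\sum_{i\le h}[a_i,b_i]$. It lies
in $Z_0$, because $m$ divides $h$. Write it as $-\sum c_{ij}[a_i,a_j]$ with
$i\in I_3$ and $j\in J_3$. The symplectic substitution
$$b_i\mapsto b_i+\sum_jc_{ij}a_j,\qquad b_j\mapsto b_j+\sum_ic_{ij}a_i$$
makes it zero. So we may assume $y\in\gamma_3G$. Write $H=V\oplus W$, where $V$
is spanned by the first $h$ handles. We have isotropic subgroups
$U_1=A_{I_1\cup J_1}\subset V$ and $U_2=A_{I_2\cup J_2}\subset W$.

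{\em Spanning in higher degrees.} Let $U$ be $U_1$ or $U_2$, and let
$U^{(n)}\subset\g_n$ be spanned by the $n$-fold brackets from $U$. Thus
$U^{(2)}=Z_0$. We claim that $U^{(n)}=\g_n$ for $n\ge3$.

For any handle $(a,b)$ we have $\g_2=Z_0+\Z[a,b]$. If $x$ is orthogonal to that
handle, the Jacobi identity gives $[x,[a,b]]\in[a,Z_0]+[b,Z_0]$. Every basis
vector is orthogonal to some handle, so
$$\g_3=[H,Z_0]=[H,[U,U]]\subset[U,\g_2].$$
Now take $(a,b)$ orthogonal to $U$. Then
$[a,Z_0]\subset[U,[U,a]]\subset[U,Z_0]$, and likewise for $b$. Hence
$[U,\g_2]\subset[U,Z_0]=U^{(3)}$. Inductively, for $n\ge3$,
$$\g_{n+1}=[H,U^{(n)}]\subset(\textnormal{ad}\,U)^nH
\subset(\textnormal{ad}\,U)^{n-2}\g_3=U^{(n+1)}.$$
This proves the claim. In particular $U_1^{(n)}=U_2^{(n)}$ for $n\ge2$, so
\begin{equation}\label{span}
\g_{n+1}=[V,U_2^{(n)}]\qquad(n\ge2).
\end{equation}

{\em Lifting.} We use the Johnson homomorphisms \cite{Johnson,Morita}. An element
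of $\Mod_r$ acting trivially on $F_r/\gamma_nF_r$ induces a derivation of degree
$n-1$ of the free Lie ring on $H$. The derivations obtained in this way are
closed under sums in each degree, and under brackets. In degree one they include
$$D_{u,u',u''}(x)=(x\cdot u)[u',u'']+(x\cdot u')[u'',u]+(x\cdot u'')[u,u']$$
for all $u,u',u''\in H$.

Call a homogeneous element $\xi$ of the free Lie ring on $W$ {\em realizable} if,
for each $v\in V$, one of these derivations restricts on $V$ to
$x\mapsto(x\cdot v)\xi$. The derivations $D_{v,u',u''}$ show that all elements of
degree two are realizable. If $u,u',u''\in W$, then $D_{u,u',u''}$ kills $V$.
Taking brackets with it shows that it sends realizable elements to realizable
elements.

Let $(a,b)$ and $(a',b')$ be the reserved handles, let $u_1,u_2,\ldots\in U_2$,
and let $u$ be $a'$ or an element of $U_2$. Then $D_{b,u_{i+1},u}$ kills $U_2$,
and sends
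$$[u_1,[\dots,[u_i,a]\dots]]\longmapsto[u_1,[\dots,[u_i,[u_{i+1},u]]\dots]].$$
Alternating between the two reserved handles, we see that every bracket
$\xi=[u_1,[\dots,[u_{n-1},u_n]\dots]]$ is realizable. The corresponding
derivation sends $\sum_{i\le h}[a_i,b_i]$ to $-[v,\xi]$.

Now suppose $y\in\gamma_{n+1}G$ with $n\ge2$. By \eqref{span}, there is a mapping
class, trivial on $H$, which changes the class of $y$ in $\g_{n+1}$ by any
prescribed amount. So we can arrange that $y\in\gamma_{n+2}G$, without changing
the map $H\to\g_1$. Since $G$ is nilpotent, we eventually reach $y=1$.
\end{proof}

The last three Propositions together give the lower bound.

\begin{proof}[Proof of the Theorem]
The upper bound is Livingston's. For the lower bound we may assume that $g$ is
large, by increasing $C$. Let $\pi_1(S_g)\to G$ be incompressible, with
$|G|\le g^{2g}$, and put $\ell=2g\log g$.

Removing a disk from $S_g$ gives a block of genus $g$. The boundary of a
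sub-block of genus strictly between $0$ and $g$ is the image of an essential
simple loop, and is therefore nontrivial. The Nilpotent image Proposition gives a
sub-block with nilpotent image, of loss $O(\ell^{1-\eta/2}\log\ell)$. The
Certificate Proposition applies to it. So for any fixed
$0<\epsilon<\min(\eta/2,1/10)$, there are $r,m\ge g-O(g^{1-\epsilon})$ with
$$|G|\ge m^{2r}\ge g^{\,2g-O(g^{1-\epsilon})}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALWZ}
R. Alweiss, S. Lovett, K. Wu and J. Zhang,
\emph{Improved bounds for the sunflower lemma},
Ann. of Math. {\bf 194} (2021)
\bibitem{BLS}
L. Babai, E. Luks and \'A. Seress,
\emph{Fast management of permutation groups I},
SIAM J. Comput. {\bf 26} (1997)
\bibitem{BS88}
L. Babai and \'A. Seress,
\emph{On the diameter of Cayley graphs of the symmetric group},
J. Combin. Theory Ser. A {\bf 49} (1988)
\bibitem{BS92}
L. Babai and \'A. Seress,
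\emph{On the diameter of permutation groups},
European J. Combin. {\bf 13} (1992)
\bibitem{BDH}
J. Bajpai, D. Dona and H. Helfgott,
\emph{Growth estimates and diameter bounds for untwisted classical groups},
arXiv:2110.02942
\bibitem{BGT}
E. Breuillard, B. Green and T. Tao,
\emph{Approximate subgroups of linear groups},
Geom. Funct. Anal. {\bf 21} (2011)
\bibitem{Dunfield_Thurston}
N. Dunfield and W. Thurston,
\emph{Finite covers of random $3$-manifolds},
Invent. Math. {\bf 166} (2006)
\bibitem{Easdown_Praeger}
D. Easdown and C. Praeger,
\emph{On minimal faithful permutation representations of finite groups},
Bull. Austral. Math. Soc. {\bf 38} (1988)
\bibitem{EMST}
S. Eberhard, E. Maini, L. Sabatini and G. Tracey,
\emph{Diameter bounds for arbitrary finite groups and applications},
arXiv:2604.15303
\bibitem{EMO}
A. Eskin, S. Mozes and H. Oh,
\emph{On uniform exponential growth for linear groups},
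Invent. Math. {\bf 160} (2005)
\bibitem{Glasby}
S. Glasby,
\emph{The composition and derived lengths of a soluble group},
J. Algebra {\bf 120} (1989)
\bibitem{Gluck}
D. Gluck,
\emph{Sharper character value estimates for groups of Lie type},
J. Algebra {\bf 174} (1995)
\bibitem{HMPQ}
Z. Halasi, A. Mar\'oti, L. Pyber and Y. Qiao,
\emph{An improved diameter bound for finite simple groups of Lie type},
Bull. London Math. Soc. {\bf 51} (2019)
\bibitem{Helfgott}
H. Helfgott,
\emph{Growth and generation in $\textnormal{SL}_2(\Z/p\Z)$},
Ann. of Math. {\bf 167} (2008)
\bibitem{Johnson}
D. Johnson,
\emph{An abelian quotient of the mapping class group $\mathcal I_g$},
Math. Ann. {\bf 249} (1980)
\bibitem{Kovacs_Praeger}
L. Kov\'acs and C. Praeger,
\emph{On minimal faithful permutation representations of finite groups},
Bull. Austral. Math. Soc. {\bf 62} (2000)
\bibitem{Kovacs_Robinson}
L. Kov\'acs and G. Robinson,
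\emph{Generating finite completely reducible linear groups},
Proc. AMS {\bf 112} (1991)
\bibitem{Landazuri_Seitz}
V. Landazuri and G. Seitz,
\emph{On the minimal degrees of projective representations of the finite
Chevalley groups},
J. Algebra {\bf 32} (1974)
\bibitem{Larsen_Pink}
M. Larsen and R. Pink,
\emph{Finite subgroups of algebraic groups},
J. AMS {\bf 24} (2011)
\bibitem{Livingston}
C. Livingston,
\emph{Maps of surface groups to finite groups with no simple loops in the kernel},
J. Knot Theory Ramifications {\bf 9} (2000); arXiv:math/0002162
\bibitem{Lubotzky}
A. Lubotzky,
\emph{The expected number of random elements to generate a finite group},
J. Algebra {\bf 257} (2002)
\bibitem{Morita}
S. Morita,
\emph{Abelian quotients of subgroups of the mapping class group of surfaces},
Duke Math. J. {\bf 70} (1993)
\bibitem{Nikolov_Pyber}
N. Nikolov and L. Pyber,
\emph{Product decompositions of quasirandom groups and a Jordan type theorem},
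J. Eur. Math. Soc. {\bf 13} (2011)
\bibitem{Pikaart}
M. Pikaart,
\emph{Large characteristic subgroups of surface groups not containing any
simple loops},
arXiv:math/0005093
\bibitem{Pyber_Szabo}
L. Pyber and E. Szab\'o,
\emph{Growth in finite simple groups of Lie type},
J. AMS {\bf 29} (2016)
\bibitem{Robinson}
D. Robinson,
\emph{A course in the theory of groups},
2nd ed., Springer, New York, 1996
\end{thebibliography}
\end{document}
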